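\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[The Kazdan-Warner equation on graphs of finite measure]
{The Kazdan-Warner equation on graphs of finite measure: optimal assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

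\begin{abstract}
We show that the Kazdan-Warner theorem holds for all summable data on a graph of finite measure if and only if the graph is canonically compactifiable. For data in $\ell^p$ we characterize the admissible graphs in the negative case and give sharp isocapacitary conditions in the other two cases. In the negative case we also prove existence and uniqueness at the critical constant and, under a sharp condition, existence of two solutions above it.
\end{abstract}

\maketitle

\section{Introduction}

Non-linear elliptic equations on graphs have been studied intensively over the last decade. A central example is the Kazdan-Warner equation
\[
Lu=he^u-c,
\]
where $L$ is the non-negative Laplacian, $h$ is a given function with average $\overline h$, and $c$ is a constant. On a closed surface it decides which functions are Gaussian curvatures within a conformal class, and Kazdan/Warner \cite{KW74} showed that the answer depends on the sign of $c$. For $c<0$ and $\overline h<0$ they found a critical constant $c_-(h)$ which separates existence from non-existence. A solution at the critical constant was later obtained by Chen/Li \cite{CL03}, and a second solution in the negative case by Ding/Liu \cite{DL95}.

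On finite graphs the theory is due to Grigor'yan/Lin/Yang \cite{GLY16}. Ge \cite{Ge17} proved that $c_-(h)$ is finite and attained if $h$ changes sign. Sun/Wang \cite{SW22} proved that there are then two solutions for $c_-(h)<c<0$, see also Liu/Yang \cite{LY20}. Compact metric graphs are treated in \cite{CM22}.

For infinite graphs the closest work is that of Keller/Schwarz \cite{KS18}. They extended the theorem of \cite{GLY16} to $h\in\ell^2$ on canonically compactifiable graphs of finite measure, that is, graphs on which functions of finite energy are bounded \cite{GHKLW}. Their theorem does not say when $c_-(h)$ is finite, what happens at $c_-(h)$, how many solutions there are, or whether the assumption on the graph is needed. Other results on infinite graphs concern $h\le0$ \cite{GJ18}, the lattice $\mathbb Z^2$ with the counting measure \cite{CH25}, or solutions without any condition at infinity \cite{HLZ26}.

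We answer these questions for $h\in\ell^p$, $1\le p\le\infty$. Let $p'$ be the conjugate exponent. Let $g_x$ be the Green function with pole $x$ and $\capa$ the capacity, both relative to a fixed vertex, and put
\[
\kappa_j=\liminf_{m(A)\to0}\capa(A)\,|\log m(A)|^j,\qquad j=1,2,
\]
where $m$ is the measure on the vertex set $X$. We use two conditions.
\begin{itemize}
\item[$(G_p)$] $\sup_{x\in X}\|g_x\|_{p'}<\infty$.
\item[$(T_p)$] The graph is canonically compactifiable if $p=1$, and $\kappa_2=\infty$ if $p>1$.
\end{itemize}
Condition $(T_p)$ implies $(G_p)$. Moreover, $(G_1)$ is equivalent to canonical compactifiability, while $(G_2)$ only says that the functions in the domain of $L$ are bounded. Canonically compactifiable graphs have $\kappa_1=\kappa_2=\infty$, but so does every connected graph whose measure decays fast enough. For $0\ne h\in\ell^p$ we prove the following.
\begin{itemize}
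\item[$c=0:$] Under $(T_p)$, solvability is equivalent to $h$ changing sign and having negative average.
\item[$c>0:$] Let $p>1$ and $c\,m(X)<2\kappa_1/p'$, or let $p=1$ and assume $(T_1)$. Then solvability is equivalent to $\sup h>0$.
\item[$c<0:$] Condition $(G_p)$ is necessary and sufficient for every $h$ with $\overline h<0$ to admit a solution for some $c<0$. Assume $(G_p)$. Then $\overline h<0$ is necessary, and for $h\le0$ there is exactly one solution for each $c<0$. If $\overline h<0<\sup h$, then $c_-(h)$ is finite, the equation is solvable precisely for $c_-(h)\le c<0$, and the solution at $c_-(h)$ is unique. Under $(T_p)$ there are at least two solutions for each $c_-(h)<c<0$.
\end{itemize}

So the existence and multiplicity results for finite graphs hold for all $h\in\ell^1$ on canonically compactifiable graphs, and on no other graphs of finite measure. For $p>1$ the conditions on $\kappa_1$ and $\kappa_2$ cannot be relaxed. For each value of $\kappa_1$ in $(0,\infty)$ there is a graph on which the criterion for $c>0$ fails whenever $c\,m(X)\ge2\kappa_1/p'$. This bound is the counterpart of Moser's constant $8\pi$ on surfaces \cite{Mo71}. For each value of $\kappa_2$ in $(0,\infty)$ there is a graph on which both the criterion for $c=0$ and the multiplicity statement fail. We do not claim that, for $p>1$, these two conditions are necessary for each individual graph.

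The variational problems for $c\ge0$, the upper solutions and the substitution $v=e^{-u}$ come from \cite{KW74}, and were used on graphs in \cite{GLY16,Ge17,KS18}. Deriving embeddings from capacities is Maz'ya's method \cite{Maz11}, see \cite{HMW24} for graphs. In the negative case we adapt ideas from the Gelfand problem: the stability estimate of Crandall/Rabinowitz \cite{CR75}, the passage from weak solutions to bounded upper solutions \cite{BCMR96}, Martel's uniqueness argument \cite{Mar97}, and the non-existence argument of Brezis/Cabr\'e \cite{BC98}. A discrete Gelfand problem is studied in \cite{MMT24}. The convexity in $u$ which is used for that problem is lost when $h$ changes sign. We replace it by the observation that the equation on a graph is convex in $e^{-u}$, by the log-sum inequality. In contrast to \cite{SW22}, we need no a priori bound on the set of all solutions.

Section~\ref{s:setting} contains the setting and the tools. The cases $c=0$, $c>0$ and $c<0$ are treated in Sections~\ref{s:zero}, \ref{s:pos} and \ref{s:neg}, and the counterexamples are given in Section~\ref{s:sharp}. The letter $C$ stands for positive constants whose value may vary.

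\section{The Laplacian on graphs of finite measure}\label{s:setting}

Throughout, $X$ is a countable set with at least two elements and $m:X\to(0,\infty)$ satisfies $m(X)=\sum_xm(x)<\infty$. We fix a connected \emph{graph} $b$ over $(X,m)$. This is a symmetric function $b:X\times X\to[0,\infty)$ with $b(x,x)=0$ and $\sum_yb(x,y)<\infty$ for all $x$, such that any two vertices are joined by a path along which $b>0$. Local finiteness is not assumed. We write $\ell^p=\ell^p(X,m)$, $\la f,k\ra=\sum_xf(x)k(x)m(x)$, $\overline f=\la f,1\ra/m(X)$ and $f_\pm=(\pm f)\vee0$. Let
\[
Q(u,\ph)=\frac12\sum_{x,y\in X}b(x,y)(u(x)-u(y))(\ph(x)-\ph(y)),\qquad Q(u)=Q(u,u).
\]
We fix a base point $o\in X$ and put
\[
\DD=\{u\mid Q(u)<\infty\},\quad \DD_o=\{u\in\DD\mid u(o)=0\},\quad \BB=\DD\cap\ell^\infty .
\]
The \emph{Neumann Laplacian} $L$ is the self-adjoint operator on $\ell^2$ associated with the restriction of $Q$ to $\DD\cap\ell^2$. As in \cite{KS18}, the graph is \emph{canonically compactifiable} if $\DD\cap\ell^2\subseteq\ell^\infty$.

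We use the following elementary facts freely, cf.\ \cite{KLW21}. With the norm $\|u\|_o=(Q(u)+u(o)^2)^{1/2}$ the space $\DD$ is a Hilbert space with continuous point evaluations. Hence, other base points give equivalent norms, and a bounded sequence converges weakly if and only if it converges pointwise. Composition with Lipschitz functions preserves $\DD$. The space $\BB$ is an algebra which contains the constants and the finitely supported functions. The truncations $(-n)\vee u\wedge n$ of $u\in\DD$ converge to $u$ in $\DD$.

\begin{definition}
Let $h\in\ell^1$ and $c\in\R$. A \emph{solution} is a function $u\in\DD$ with $he^u\in\ell^1$ and
\begin{equation}\label{KW}
Q(u,\ph)=\la he^u-c,\ph\ra,\qquad\ph\in\BB .
\end{equation}
\end{definition}

Taking $\ph=1_x$ shows that a solution satisfies the equation at every vertex, and $\ph=1$ gives
\begin{equation}\label{mass}
\la h,e^u\ra=c\,m(X).
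\end{equation}
Every $u\in D(L)$ with $Lu=he^u-c$ is a solution. Conversely, if $h\in\ell^2$ and $u$ is a bounded solution, then \eqref{KW} extends to $\ph\in\DD\cap\ell^2$ by truncation. So $u\in D(L)$, and $u$ is a solution in the sense of \cite{KS18}.

The next lemma is our substitute for the chain rule.

\begin{lemma}\label{l:chain}
The following hold whenever all arguments of $Q$ lie in $\DD$.
\begin{itemize}
\item[(a)] $Q(\chi\circ u)\le Q(u,\chi\circ u)$ if $\chi:\R\to\R$ is non-decreasing and $1$-Lipschitz.
\item[(b)] $Q(u,e^{-u}\ph)\le-Q(e^{-u},\ph)$ if $\ph\ge0$.
\item[(c)] $2Q(e^u)\le Q(u,e^{2u})$.
\item[(d)] $Q(u,\ph^2/u)\le Q(\ph)$ if $u>0$.
\end{itemize}
\end{lemma}

\begin{proof}
All four hold term by term. Let $s=u(x)$ and $t=u(y)$. Part (a) is clear. For (b), compare the coefficients of $\ph(x)$, and likewise of $\ph(y)$, using $(s-t)e^{-s}\le e^{-t}-e^{-s}$. Part (c) is the Cauchy-Schwarz inequality for $\int_t^se^r\,dr$. Part (d) reduces to $\ph(x)^2t/s+\ph(y)^2s/t\ge2\ph(x)\ph(y)$.
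\end{proof}

The \emph{Green function} $g_x\in\DD_o$ is defined by
\[
Q(g_x,\ph)=\ph(x)-\ph(o),\qquad\ph\in\DD .
\]
Thus $g_x(y)=Q(g_x,g_y)=g_y(x)$ and $|\ph(x)-\ph(o)|^2\le g_x(x)Q(\ph)$. As $g_x$ is the unique minimizer of $Q(\ph)-2\ph(x)$ on $\DD_o$, truncation shows $0\le g_x\le g_x(x)$. In particular, $g_x\in\BB$. For $f\in\ell^1$ we put
\[
Gf(x)=\la f,g_x\ra .
\]
The Green function for another base point $z$ is $g_x-g_z-g_x(z)+g_z(z)$, which differs from $g_x$ by at most $2g_z(z)$. So condition $(G_p)$ from the introduction does not depend on the base point.

\begin{proposition}\label{p:G12}
Condition $(G_1)$ is equivalent to canonical compactifiability. Condition $(G_2)$ is equivalent to $D(L)\subseteq\ell^\infty$.
\end{proposition}

\begin{proof}
Under $(G_1)$ we have $\|u\|_\infty\le C\|u\|_o$ on $\DD$. Under $(G_2)$ the function $u-u(o)=GLu$ is bounded for $u\in D(L)$.

Conversely, suppose that $\DD\cap\ell^2$, respectively $D(L)$, is contained in $\ell^\infty$. Put $s(u)=Q(u)^{1/2}$, respectively $s(u)=\|Lu\|_2$. On this space the closed graph theorem gives $\|u\|_\infty\le C(s(u)+\|u\|_2)$. For finite $F\subseteq X$ we have $\|u\|_2\le m(X)^{1/2}\max_F|u|+m(X\setminus F)^{1/2}\|u\|_\infty$. Choosing $F$ large, we get
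\[
\|u\|_\infty\le C\big(s(u)+\max\nolimits_F|u|\big).
\]
Let $r=\max_{y\in F}g_y(y)$, so that $g_x\le r$ on $F$ for all $x$. In the first case, $u=g_x$ yields $g_x(x)\le C(g_x(x)^{1/2}+r)$, and $(G_1)$ follows. In the second case let $f$ have finite support. Then $u=Gf$ lies in $D(L)$, with $Lu=f-\la f,1\ra1_o/m(o)$ and $\max_F|u|\le r\|f\|_1$. Hence $\|Gf\|_\infty\le C\|f\|_2$, which gives $(G_2)$ by duality.
\end{proof}

\begin{lemma}\label{l:pot}
Assume $(G_p)$ and let $f\in\ell^p$. Then $Gf\in\BB$ and, for $\ph\in\DD$,
\[
\la|f|,|\ph-\ph(o)|\ra\le C(f)Q(\ph)^{1/2},\qquad Q(Gf,\ph)=\la f,\ph-\ph(o)\ra .
\]
If $\ph_n\to\ph$ weakly in $\DD$, then $\la|f|,|\ph_n-\ph|\ra\to0$.
\end{lemma}

\begin{proof}
By H\"older's inequality, $G|f|$ is bounded. Let $k=|f|1_F$ with $F$ finite. Then $Gk=\sum_yk(y)m(y)g_y$ satisfies $Q(Gk)=\la k,Gk\ra\le\|f\|_1\|G|f|\|_\infty$. Therefore,
\[
\la k,|\ph-\ph(o)|\ra=Q(Gk,|\ph-\ph(o)|)\le C(f)Q(\ph)^{1/2},
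\]
and the inequality follows as $F$ exhausts $X$. So $\la f,\cdot\ra$ is represented on $\DD_o$ by some $w\in\DD_o$, and $w(x)=Q(w,g_x)=Gf(x)$. Finally, $|\ph_n-\ph|$ is bounded in $\DD$ and tends to $0$ pointwise, hence weakly.
\end{proof}

For non-empty $A\subseteq X\setminus\{o\}$ let
\[
\capa(A)=\inf\{Q(\ph)\mid\ph\in\DD_o,\ \ph\ge1\text{ on }A\}.
\]
The lower limits defining $\kappa_1$ and $\kappa_2$ are taken over these sets, with $\kappa_1=\kappa_2=\infty$ for finite $X$. Clearly, $\kappa_1>0$ implies $\kappa_2=\infty$.

\begin{remark}
We have $\capa(A)\ge1/g_x(x)$ for $x\in A$. If $S=\sum_xe^{Kg_x(x)}m(x)$ is finite for some $K>0$, this gives $m(A)\le Se^{-K/\capa(A)}$ and thus $\kappa_1\ge K$. Hence, $\kappa_1=\infty$ on canonically compactifiable graphs, and every connected graph carries a finite measure with $\kappa_1=\infty$. An example which is not canonically compactifiable is $\mathbb Z$ with unit weights and $m(n)=e^{-n^2}$.
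\end{remark}

\begin{proposition}[Trudinger-Moser inequalities]\label{p:TM}\

\textup{(a)} Assume $(T_p)$ and let $h\in\ell^p$. Then $u\mapsto\la|h|,e^{|u|}\ra$ is bounded on bounded subsets of $\DD$. Moreover, $(G_p)$ holds and, for every $c\in\R$, all solutions are bounded.

\textup{(b)} If $0<K<\kappa_1$, then $\log\|e^u\|_1\le Q(u)/(4K)+C(K)$ for $u\in\DD_o$.
\end{proposition}

\begin{proof}
Let $0<K_1<\kappa_j$. There is a finite set $F\ni o$ such that
\[
m(A)\le\exp\big(-(K_1/\capa(A))^{1/j}\big),\qquad\emptyset\ne A\subseteq X\setminus F .
\]
Put $r=\max_{y\in F}g_y(y)$. For $0\ne u\in\DD_o$ and $t>(rQ(u))^{1/2}$, the set $\{|u|\ge t\}$ avoids $F$ and is empty or has capacity at most $Q(u)/t^2$. Hence,
\begin{equation}\label{tail}
m(\{|u|\ge t\})\le\exp\big(-(K_1t^2/Q(u))^{1/j}\big).
\end{equation}

(b) Take $j=1$ and $K<K_1<\kappa_1$. Integrating \eqref{tail} against $e^t\,dt$ gives
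\[
\|e^u\|_1\le m(X)e^{\sqrt{rQ(u)}}+\sqrt{\pi Q(u)/K_1}\;e^{Q(u)/(4K_1)}\le Ce^{Q(u)/(4K)}.
\]

(a) For $p=1$ we have $(G_1)$ by Proposition~\ref{p:G12}, so $\|u\|_\infty\le C\|u\|_o$, and everything follows. Let $p>1$. Then \eqref{tail} holds with $j=2$ and arbitrarily large $K_1$. So, for each $s<\infty$, the norm $\|e^{|u|}\|_s$ is bounded on bounded subsets of $\DD$. The first claim follows by H\"older's inequality.

Next, $Q(g_x\wedge t)\le Q(g_x,g_x\wedge t)\le t$ for $t>0$ by Lemma~\ref{l:chain}~(a). For $t>r$ the set $\{g_x\ge t\}$ avoids $F$ and is empty or has capacity at most $1/t$. So its measure is at most $e^{-\sqrt{K_1t}}$, which gives $(G_q)$ for all $q>1$. If $u$ is a solution, then $he^u\in\ell^q$ for $1<q<p$. Thus $u-u(o)=G(he^u-c)$ is bounded.
\end{proof}

\begin{lemma}\label{l:H}
Assume $(T_p)$ and let $h\in\ell^p$. Then $H(u)=\la h,e^u\ra$ is continuously differentiable on $\DD$, and for fixed $u$ and $\|\ph\|_o\le1$
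\[
H(u+\ph)=H(u)+\la he^u,\ph\ra+\tfrac12\la he^u,\ph^2\ra+O(\|\ph\|_o^3).
\]
If $u_n\to u$ weakly in $\DD$, then $H(u_n)\to H(u)$, $H'(u_n)\to H'(u)$ in norm, and $\la|h|,(u_n-u)^2\ra\to0$.
\end{lemma}

\begin{proof}
Consider the finite measure $\nu=|h|m$ and $s<\infty$. By Proposition~\ref{p:TM}~(a), both $u$ and $e^{|u|}$ stay bounded in $\ell^s(X,\nu)$ while $u$ stays bounded in $\DD$. In particular, $\DD$ maps continuously into $\ell^s(X,\nu)$. The expansion now follows from $|e^t-1-t-t^2/2|\le|t|^3e^{|t|}$ and H\"older's inequality. If $u_n\to u$ weakly, then $u_n\to u$ and $e^{u_n}\to e^u$ pointwise and, by Vitali's theorem, in $\ell^2(X,\nu)$. This gives the remaining claims.
\end{proof}

We end this section with necessary conditions for $c\le0$, first on $h$ and then on the graph.

\begin{lemma}\label{l:nec}
Assume $(G_p)$, let $0\ne h\in\ell^p$ and $c\le0$, and let $u$ be a solution. Then
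\[
u\ge(u(o)\wedge0)-Gh_-,\qquad|c|\,\|e^{-u}\|_1\le\|h\|_1,\qquad\overline h<0 .
\]
\end{lemma}

\begin{proof}
Let $w=(u(o)\wedge0)-Gh_--u$ and $\ph=w_+\wedge1$. Then $\ph(o)=0$, and $u<0$ wherever $\ph>0$. By Lemmas~\ref{l:chain}~(a) and \ref{l:pot},
\[
Q(\ph)\le Q(w,\ph)=-\la h_-+he^u-c,\ph\ra\le0 .
\]
So $\ph=0$, which is the first claim. Hence $e^{-u}\in\BB$, and testing with it gives
\[
\la h,1\ra+|c|\,\|e^{-u}\|_1=Q(u,e^{-u})\le0 .
\]
If $c=0$, then $u$ is not constant because $h\ne0$, so the last inequality is strict. This proves the other two claims.
\end{proof}

\begin{proposition}\label{p:nec}
Suppose that every sign changing $h\in\ell^p$ with $\overline h<0$ admits a solution for some $c\le0$. Then $(G_p)$ holds.
\end{proposition}

\begin{proof}
Let $f\in\ell^p$. Put $h=|f|+1$ on $X\setminus\{o\}$ and choose $h(o)$ such that $\overline h<0$. Let $u$ be a solution for some $c\le0$. As $g_x\ge0$ and $g_x(o)=0$, we have $u(x)-u(o)=\la he^u-c,g_x\ra\ge0$. Hence $e^{-u}\in\BB$, and Lemma~\ref{l:chain}~(b) yields
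\[
|\la f,g_x\ra|\le\la h-ce^{-u},g_x\ra=Q(u,e^{-u}g_x)\le-Q(e^{-u},g_x)\le e^{-u(o)}
\]
for all $x$. The uniform boundedness principle gives $(G_p)$.
\end{proof}

\section{The case $c=0$}\label{s:zero}

\begin{theorem}[The case $c=0$]\label{t:zero}
Assume $(T_p)$ and let $0\ne h\in\ell^p$. Then a solution for $c=0$ exists if and only if $h$ changes sign and $\overline h<0$. All solutions are bounded.

Conversely, if this criterion is valid for all $0\ne h\in\ell^1$, then the graph is canonically compactifiable.
\end{theorem}

\begin{proof}
The converse follows from Propositions~\ref{p:nec} and \ref{p:G12}. Assume $(T_p)$. By Proposition~\ref{p:TM}~(a), solutions are bounded and $(G_p)$ holds. The conditions on $h$ are necessary by \eqref{mass} and Lemma~\ref{l:nec}.

Now let $\overline h<0<h(x_0)$ and put $B=\{v\in\DD_o\mid H(v)=0\}$. The function $t\mapsto H(t1_{x_0})$ is negative at $0$ and tends to $\infty$, so it has a zero $t_0$. Then $t_0(1_{x_0}-1_{x_0}(o))\in B$. By Lemma~\ref{l:H}, $B$ is weakly sequentially closed. So $Q$, which is the squared norm of $\DD_o$, has a minimizer $v$ on $B$, and $v\ne0$ since $H(0)<0$.

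As $h$ is non-zero at two vertices at least, $H'(v)$ does not vanish on $\DD_o$. Hence, there is a Lagrange multiplier $\mu\in\R$ with
\[
Q(v,\ph)=\mu\la he^v,\ph\ra,\qquad\ph\in\DD_o .
\]
Both sides vanish for $\ph=1$, so this holds on $\DD$. Since $Q(v)>0$, we have $\mu\ne0$. Thus $v+\log|\mu|$ is a solution with $h$ replaced by $\sgn(\mu)h$. Lemma~\ref{l:nec} gives $\sgn(\mu)\overline h<0$, so $\mu>0$.
\end{proof}

\section{The case $c>0$}\label{s:pos}

\begin{theorem}[The case $c>0$]\label{t:pos}
Let $c>0$ and $h\in\ell^p$. If $p=1$, assume that the graph is canonically compactifiable. If $p>1$, assume
\[
c\,m(X)<\frac{2\kappa_1}{p'} .
\]
Then a solution exists if and only if $\sup h>0$. All solutions are bounded.
\end{theorem}

\begin{proof}
In both cases $(T_p)$ holds, so solutions are bounded and $(G_p)$ holds. Necessity follows from \eqref{mass}. Let $h(x_0)>0$ and $\rho=c\,m(X)$. The open set $\{H>0\}\subseteq\DD$ contains $t1_{x_0}$ for large $t$. On this set consider
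\[
I(v)=\tfrac12Q(v)+c\la v,1\ra-\rho\log H(v).
\]
Adding a constant to $v$ does not change $I(v)$, so let $v\in\DD_o$. For $p=1$ we have $\log H(v)\le CQ(v)^{1/2}+C$. For $p>1$ choose $K$ with $\rho p'/2<K<\kappa_1$. H\"older's inequality and Proposition~\ref{p:TM}~(b) give
\[
\log H(v)\le\log\|h\|_p+\frac1{p'}\log\|e^{p'v}\|_1\le\frac{p'}{4K}Q(v)+C .
\]
Also $|\la v,1\ra|\le CQ(v)^{1/2}$ by Lemma~\ref{l:pot}. In either case we find $\delta>0$ with $I(v)\ge\delta Q(v)-C$.

So a minimizing sequence $(v_n)$ in $\DD_o$ is bounded, and $H(v_n)$ stays away from $0$ because $I(v_n)$ is bounded above. By Lemma~\ref{l:H} and the weak lower semicontinuity of $Q$, the weak limit $v$ of a subsequence satisfies $H(v)>0$ and minimizes $I$. Therefore,
\[
Q(v,\ph)=\Big\la\frac{\rho\,he^v}{H(v)}-c,\ph\Big\ra,\qquad\ph\in\DD,
\]
and $v+\log(\rho/H(v))$ is a solution.
\end{proof}

\section{The case $c<0$}\label{s:neg}

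\begin{theorem}[The case $c<0$]\label{t:neg}
For $1\le p\le\infty$ the following are equivalent.
\begin{itemize}
\item[(i)] Condition $(G_p)$ holds.
\item[(ii)] Every $h\in\ell^p$ with $\overline h<0$ admits a solution for some $c<0$.
\end{itemize}
Assume \textup{(i)} and let $0\ne h\in\ell^p$.
\begin{itemize}
\item[(1)] If $\overline h\ge0$, then there is no solution for any $c<0$.
\item[(2)] If $h\le0$, then there is exactly one solution for each $c<0$, and it is bounded.
\item[(3)] If $\overline h<0<\sup h$, then there is $c_-(h)\in(-\infty,0)$ such that there is no solution for $c<c_-(h)$, exactly one solution for $c=c_-(h)$, and a bounded solution for each $c\in(c_-(h),0)$.
\item[(4)] If, in the situation of \textup{(3)}, also $(T_p)$ holds, then all solutions are bounded and there are at least two for each $c\in(c_-(h),0)$.
\end{itemize}
\end{theorem}

We prepare the proof by five lemmas, in all of which we assume $(G_p)$, $h\in\ell^p$ and $\overline h<0$. An \emph{upper solution} for $c$ is a function $\psi\in\BB$ with
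\[
Q(\psi,\ph)\ge\la he^\psi-c,\ph\ra,\qquad0\le\ph\in\BB .
\]
It is then an upper solution for all larger $c$ as well. We define
\[
c_-(h)=\inf\{c<0\mid\text{there is an upper solution for }c\}
\]
and
\[
J(v)=\tfrac12Q(v)+c\la v,1\ra-\la h,e^v\ra .
\]
The function $\tau=G1\in\BB$ satisfies $\tau(o)=0$ and, by Lemma~\ref{l:pot},
\begin{equation}\label{tau}
Q(\tau,\ph)=\la1,\ph\ra-m(X)\ph(o),\qquad\ph\in\DD .
\end{equation}

\begin{lemma}\label{l:upper}
We have $c_-(h)<0$. If $h\le0$, then $c_-(h)=-\infty$.
\end{lemma}

\begin{proof}
Choose $\eta>0$ such that $f=h+\eta|h|$ has $\overline f<0$, and let $w=G(f-\overline f)\in\BB$. Choose $\eps>0$ with $|e^{\eps w}-1|\le\eta$. Then $\psi=\eps w+\log\eps$ satisfies $he^\psi\le\eps f$ and $Q(\psi,\ph)=\la\eps f-\eps\overline f,\ph\ra$. So it is an upper solution for $c=\eps\overline f<0$.

Let $h\le0$, $c<0$ and $\alpha=c/\overline h>0$. For a large constant $\beta$, the function $\psi=\alpha G(h-\overline h)+\beta$ satisfies $he^\psi\le\alpha h$ and $Q(\psi,\ph)=\la\alpha h-c,\ph\ra$. So it is an upper solution for $c$.
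\end{proof}

The next lemma is a variational form of Perron's method, cf.\ \cite[Section~I.2]{St08}. No lower solution is needed.

\begin{lemma}\label{l:perron}
Let $\psi$ be an upper solution for $c<0$. Then there is a bounded solution $u\le\psi$ with
\begin{equation}\label{stable}
\la he^u,\ph^2\ra\le Q(\ph),\qquad0\le\ph\in\BB .
\end{equation}
\end{lemma}

\begin{proof}
On the weakly closed set $\{v\in\DD\mid v\le\psi\}$ we have
\[
J(v)\ge\tfrac12Q(v)+|c|\,m(o)(\psi(o)-v(o))-C .
\]
So $J$ is coercive there. It is weakly sequentially lower semicontinuous by Lemma~\ref{l:pot} and dominated convergence. Let $u$ be a minimizer.

For $v\le\psi$ and $\ph\in\BB$ write $J'(v)\ph=Q(v,\ph)-\la he^v-c,\ph\ra$ for the directional derivative. Fix $\ph\in\BB$, let $\eps>0$ and put $\eta=(u+\eps\ph-\psi)_+$. Then $\eta\le\eps\|\ph\|_\infty$, and $\psi-u\le\eps\|\ph\|_\infty$ wherever $\eta>0$. Since $u+\eps\ph-\eta\le\psi$, minimality gives $J'(u)(\eps\ph-\eta)\ge0$. Using $J'(\psi)\eta\ge0$ and Lemma~\ref{l:chain}~(a), we obtain
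\begin{align*}
\eps J'(u)\ph&\ge J'(u)\eta-J'(\psi)\eta=Q(u-\psi,\eta)+\la h(e^\psi-e^u),\eta\ra\\
&\ge Q(\eta)-\eps Q(\ph,\eta)-\eps^2\|he^\psi\|_1\|\ph\|_\infty^2\ge-C\eps^2 .
\end{align*}
Letting $\eps\to0$ and replacing $\ph$ by $-\ph$, we see that $u$ is a solution. It is bounded below by Lemma~\ref{l:nec}. For $\ph\ge0$ the function $t\mapsto J(u-t\ph)$ on $[0,\infty)$ is minimal at $0$ and has derivative zero there. So its second derivative at $0$ is non-negative, which is \eqref{stable}.
\end{proof}

We now pass to the variable $v=e^{-u}$. Let $\VV$ be the set of bounded functions $v>0$ with $\log v\in\DD$. Then $\VV\subseteq\BB$, and $\VV$ is closed under addition because $(s,t)\mapsto\log(e^s+e^t)$ is Lipschitz. For $v\in\VV$ and $0\le\ph\in\BB$ put
\[
E_c(v,\ph)=Q(\log v,v\ph)-c\la v,\ph\ra .
\]
If $u$ is a solution for $c<0$, then $e^{-u}\in\VV$ by Lemma~\ref{l:nec}, and testing with $e^{-u}\ph$ gives
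\begin{equation}\label{Eeq}
E_c(e^{-u},\ph)+\la h,\ph\ra=0 .
\end{equation}
With $\Lambda(s,t)=s\log(s/t)$ we can write
\[
Q(\log v,v\ph)=\frac12\sum_{x,y}b(x,y)\big[\ph(x)\Lambda(v(x),v(y))+\ph(y)\Lambda(v(y),v(x))\big].
\]
The log-sum inequality states that $\Lambda(s_1+s_2,t_1+t_2)\le\Lambda(s_1,t_1)+\Lambda(s_2,t_2)$, with equality only if $s_1/t_1=s_2/t_2$. Hence, $E_c$ is positively homogeneous in $v$ and
\begin{equation}\label{subadd}
E_c(v_1+v_2,\ph)\le E_c(v_1,\ph)+E_c(v_2,\ph)-\delta\ph(z)
\end{equation}
with $\delta\ge0$ and $z\in X$ independent of $\ph$. If $v_1/v_2$ is not constant, then it changes along some edge. In that case we may take $\delta>0$, with $z$ an endpoint of this edge.

The next lemma says that a strict inequality at a single vertex suffices to lower $c$.

\begin{lemma}\label{l:improve}
Let $c<0$, $v\in\VV$, $z\in X$ and $\delta>0$ be such that
\[
E_c(v,\ph)+\la h,\ph\ra\le-\delta\ph(z),\qquad0\le\ph\in\BB .
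\]
Then $c_-(h)<c$.
\end{lemma}

\begin{proof}
Take $z$ as the base point. Put $K=|c|+2$, $\omega=e^{-K\tau}$ and $\eps=\delta/(Km(X))$. As $\inf\omega>0$, there is $\eta\in(0,1]$ with $\eta v\le\eps\omega$. By \eqref{tau},
\[
E_{c-\eta}(\omega,\ph)=(|c|+\eta-K)\la\omega,\ph\ra+Km(X)\ph(z)\le-\la\omega,\ph\ra+Km(X)\ph(z).
\]
For $\widetilde v=v+\eps\omega$ we infer from \eqref{subadd} that
\[
E_{c-\eta}(\widetilde v,\ph)+\la h,\ph\ra\le\la\eta v-\eps\omega,\ph\ra\le0 .
\]
Since $\inf\widetilde v>0$, we may replace $\ph$ by $\ph/\widetilde v$. This shows that $-\log\widetilde v\in\BB$ is an upper solution for $c-\eta$.
\end{proof}

\begin{lemma}\label{l:crit}
If $\sup h>0$, then $c_-(h)>-\infty$ and there is a solution for $c=c_-(h)$.
\end{lemma}

\begin{proof}
Choose the base point such that $h(o)>0$. Let $c_n<0$ decrease strictly to $c_-(h)$, and let $u_n$ be a solution for $c_n$ as in Lemma~\ref{l:perron}. By Lemma~\ref{l:nec}, the functions $v_n=e^{-u_n}$ satisfy $\|v_n\|_1\le\|h\|_1/|c_n|$. So $v_n(o)$ is bounded and, by the same lemma, $v_n\le C$ on $X$ uniformly in $n$. By \eqref{Eeq} and Lemma~\ref{l:chain}~(b),
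\[
0<h(o)m(o)\le Q(u_n,v_n1_o)\le-Q(v_n,1_o)\le\sum_yb(o,y)v_n(y).
\]
If $c_n\to-\infty$, then $v_n\to0$ pointwise, and the right hand side tends to $0$ by dominated convergence. Hence $c_-(h)>-\infty$.

Put $w_n=u_n+c_n\tau\in\BB$. These functions are uniformly bounded below, and \eqref{tau} gives
\[
Q(w_n,\ph)=\la he^{u_n},\ph\ra+|c_n|m(X)\ph(o),\qquad\ph\in\BB .
\]
By \eqref{stable} with $\ph=1_o$, the numbers $w_n(o)=u_n(o)$ are bounded above. Lemma~\ref{l:chain}~(c) and \eqref{stable} with $\ph=e^{w_n}$ yield
\[
2Q(e^{w_n})\le Q(w_n,e^{2w_n})\le\la he^{u_n},e^{2w_n}\ra+C\le Q(e^{w_n})+C .
\]
So $(e^{w_n})$ is bounded in $\DD$. By the uniform lower bound, so is $(w_n)$. Along a subsequence, $w_n\to w$ and $e^{w_n}\to e^w$ weakly in $\DD$. Lemma~\ref{l:pot} shows $he^{w_n}\to he^w$ in $\ell^1$. Put $u=w-c_-(h)\tau$. Then $u_n\to u$ weakly and, as $\tau$ is bounded, $he^{u_n}\to he^u$ in $\ell^1$. So we can pass to the limit in \eqref{KW}.
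\end{proof}

For the second solution we use the mountain pass theorem \cite{AR73} in the following form. Let $J$ be a $C^1$ functional on a Hilbert space such that every sequence with $J(u_n)$ bounded and $J'(u_n)\to0$ has a convergent subsequence. If $\inf_{\|\ph\|=r}J(u+\ph)>J(u)\ge J(\widetilde u)$ and $\|\widetilde u-u\|>r>0$, then $J$ has a critical value larger than $J(u)$.

\begin{lemma}\label{l:two}
Assume $(T_p)$, $\sup h>0$ and $c_-(h)<c<0$. Then there are at least two solutions.
\end{lemma}

\begin{proof}
By Lemmas~\ref{l:pot} and \ref{l:H}, $J$ is $C^1$ on $\DD$, and its critical points are solutions. Let $\psi$ be an upper solution for some $c'<c$, and let $u\le\psi$ be a bounded solution for $c$ as in Lemma~\ref{l:perron}. Fix $x_0$ with $h(x_0)>0$.

\medskip
\textbf{Claim 1:} The form $S(\ph)=Q(\ph)-\la he^u,\ph^2\ra$ has a positive infimum on the unit sphere of $\DD$.

\begin{proof}[Proof of Claim 1]
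Let $d=\psi-u$, $\zeta=1-e^{-d}$ and $\delta=(c-c')e^{-\|d\|_\infty}>0$. Then $0\le\zeta<1$, and for $0\le\ph\in\BB$ Lemma~\ref{l:chain}~(b) gives
\[
Q(\zeta,\ph)\ge Q(d,e^{-d}\ph)\ge\la he^u\zeta+\delta,\ph\ra .
\]
If $\zeta(x)=0$, then $Q(\zeta,1_x)\le0$, which contradicts this inequality. So $\zeta>0$. For arbitrary $\ph\in\BB$ we test with $\ph^2/(\zeta+\eps)$, apply Lemma~\ref{l:chain}~(d) to $\zeta+\eps$ and let $\eps\to0$. This gives $S(\ph)\ge\delta\|\ph\|_2^2$, which extends to $\DD$ by truncation.

Suppose $\|\ph_n\|_o=1$ and $S(\ph_n)\to0$. Then $\ph_n\to0$ pointwise, hence weakly. So $Q(\ph_n)\to1$ and, by Lemma~\ref{l:H}, $\la he^u,\ph_n^2\ra\to0$. This is a contradiction.
\end{proof}

\textbf{Claim 2:} If $J(u_n)$ is bounded and $J'(u_n)\to0$, then $(u_n)$ has a convergent subsequence.

\begin{proof}[Proof of Claim 2]
Put $s_n=Q(u_n)^{1/2}$. From $J'(u_n)1\to0$ we see that $H(u_n)$ is bounded. So $\frac12s_n^2+c\la u_n,1\ra$ is bounded, and Lemma~\ref{l:pot} with base point $x_0$ gives
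\[
\big|\tfrac12s_n^2-|c|\,m(X)u_n(x_0)\big|\le C(1+s_n).
\]
On the other hand, $J'(u_n)1_{x_0}\to0$ and $h(x_0)>0$ imply $e^{u_n(x_0)}\le C(1+s_n)$. The two estimates show that $s_n$, and then $u_n(x_0)$, is bounded. So a subsequence converges weakly to some $w$. Along it, by Lemma~\ref{l:H},
\[
Q(u_n-w)=\big(J'(u_n)-J'(w)+H'(u_n)-H'(w)\big)(u_n-w)\to0 .\qedhere
\]
\end{proof}

By Lemma~\ref{l:H} we have $J(u+\ph)=J(u)+\frac12S(\ph)+O(\|\ph\|_o^3)$. So Claim~1 gives $\inf_{\|\ph\|_o=r}J(u+\ph)>J(u)$ for small $r>0$. Moreover, $J(u+t1_{x_0})\to-\infty$ as $t\to\infty$. By Claim~2 the mountain pass theorem applies and yields a solution different from $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:neg}]
Proposition~\ref{p:nec} shows that (ii) implies (i). Assume (i). If $\overline h<0$, then by Lemmas~\ref{l:upper} and \ref{l:perron} we have $c_-(h)<0$, and there is a bounded solution for each $c\in(c_-(h),0)$. In particular, (ii) holds.

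(1): This is part of Lemma~\ref{l:nec}.

(2): By Lemma~\ref{l:upper} only uniqueness is left. For two solutions $u_1,u_2$ let $\ph=(-1)\vee(u_1-u_2)\wedge1$. Then
\[
0\le Q(\ph)\le Q(u_1-u_2,\ph)=\la h(e^{u_1}-e^{u_2}),\ph\ra\le0 .
\]
So $\ph$ is constant and vanishes where $h\ne0$. Hence $u_1=u_2$.

(3): Let $u$ be a solution, bounded or not, for some $c_1<0$, and let $c_1<c<0$. By \eqref{Eeq},
\[
E_c(e^{-u},\ph)+\la h,\ph\ra=-(c-c_1)\la e^{-u},\ph\ra .
\]
So Lemma~\ref{l:improve} applies and gives $c_-(h)<c$. Letting $c\to c_1$ we get $c_-(h)\le c_1$. Thus there is no solution below $c_-(h)$.

By Lemma~\ref{l:crit}, $c=c_-(h)$ is finite and admits a solution. Suppose that there are two, $u_1\ne u_2$. Their difference is not constant, since otherwise $he^{u_1}=he^{u_2}$ and $h=0$. By \eqref{Eeq} and the strict form of \eqref{subadd}, the function $v=(e^{-u_1}+e^{-u_2})/2$ satisfies the assumption of Lemma~\ref{l:improve}. This gives the contradiction $c_-(h)<c_-(h)$.

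(4): This follows from Proposition~\ref{p:TM}~(a) and Lemma~\ref{l:two}.
\end{proof}

\section{Sharpness of the assumptions}\label{s:sharp}

All graphs in this section are half-lines: $X$ is $\N$ or $\N_0$, only consecutive integers are joined, and $o$ is the first vertex. With $R_n=\sum_{o\le k<n}1/b(k,k+1)$ we have
\[
g_x(n)=R_{x\wedge n},\qquad\capa(A)=1/R_{\min A}.
\]
So $\kappa_1$ and $\kappa_2$ can be computed on the sets $[n,\infty)$. Testing \eqref{KW} with the indicator function of $(n,\infty)$ gives
\begin{equation}\label{flux}
b(n,n+1)(u(n+1)-u(n))=\sum_{k>n}(h(k)e^{u(k)}-c)m(k).
\end{equation}
The first two examples rest on discrete inequalities modelled on the identities of Kazdan/Warner \cite{KW74} and Pohozaev \cite{Po65}. The first shows that the range in Theorem~\ref{t:pos} is optimal, including its endpoint.

\begin{proposition}
Let $\kappa>0$, $X=\N$, $b(n,n+1)=n$ and $m(n)=n^{-1-\kappa}e^{\sqrt{\log n}}$. Then $\kappa_1=\kappa$. For every $p>1$ and every $c$ with $c\,m(X)\ge2\kappa/p'$ there is a non-zero $h\ge0$ in $\ell^p$ which admits no solution.
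\end{proposition}

\begin{proof}
We have $R_n\sim\log n$ and $|\log m([n,\infty))|\sim\kappa\log n$, so $\kappa_1=\kappa$. Put $a=\kappa/p'$ and $\rho=c\,m(X)\ge2a$. Choose $n_0\ge2$ such that
\[
n\log\frac{\log(n+1)}{\log n}-c\,m((n,\infty))\ge\frac{e^a\rho}{n},\qquad n\ge n_0 .
\]
This is possible since the first term is asymptotic to $1/\log n$. Let $h(n)m(n)=n^{-1-a}\log n$ for $n\ge n_0$, and $h(n)=0$ otherwise. Then $h(n)\le n^{\kappa/p}e^{-\sqrt{\log n}}\log n$, so $h\in\ell^p$.

Suppose that $u$ is a solution. Put
\[
w_n=h(n)m(n)e^{u(n)},\qquad W_n=nw_n,\qquad q_n=\sum_{k>n}w_k .
\]
By \eqref{mass}, $q_{n_0-1}=\rho$. By \eqref{flux} and the choice of $n_0$,
\begin{equation}\label{Wn}
\log\frac{W_{n+1}}{W_n}\ge\frac1n\Big(q_n-a+\frac{e^a\rho}n\Big),\qquad n\ge n_0 .
\end{equation}
In particular, $W_k\ge e^{-a}W_n$ for $n\le k<2n$. So $\rho\ge\sum_{k=n}^{2n-1}W_k/k\ge e^{-a}W_n/2$, that is, $e^a\rho/n\ge w_n/2$. Inserting this into \eqref{Wn} and using $e^t\ge1+t$, we get
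\[
W_{n+1}-W_n\ge w_n\big(q_n+\tfrac12w_n-a\big)=\tfrac12(q_{n-1}^2-q_n^2)-aw_n .
\]
Summation gives $\liminf_nW_n\ge W_{n_0}+\rho^2/2-a\rho\ge W_{n_0}>0$. This contradicts $\sum_nW_n/n=\rho<\infty$.
\end{proof}

Next, no finite lower bound on $\kappa_2$ can replace $\kappa_2=\infty$ in Theorem~\ref{t:zero} or in Theorem~\ref{t:neg}~(4), even for bounded $h$.

\begin{proposition}
Let $\alpha>0$, $X=\N_0$, $b(n,n+1)=1$ and $m(n)=(n+1)^{-2}e^{-\alpha\sqrt n}$. Then $\kappa_2=\alpha^2$, and $(G_p)$ holds for all $p>1$. Let $h(0)=-M$ and $h(n)=1$ for $n\ge1$. If $M$ is large, then $\overline h<0$, there is no solution for $c=0$, and there is exactly one solution for each $c<0$ sufficiently close to $0$.
\end{proposition}

\begin{proof}
The statements on the graph follow from $R_n=n$ and $|\log m([n,\infty))|\sim\alpha\sqrt n$. Let $M>m(X)$, so that $\overline h<0$. Let $u$ be a solution for $c=-\eps$ with $0\le\eps\le1$. The constants below depend only on $\alpha$. With the bounded increasing function $\tau=G1$ put
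\begin{gather*}
\lambda=e^{u(0)},\qquad U_n=u(n)-u(0)-\eps\tau(n),\qquad\mu_n=m(n)e^{\eps\tau(n)},\\
w_n=m(n)e^{u(n)}=\lambda\mu_ne^{U_n},\qquad q_n=\sum_{k>n}w_k .
\end{gather*}
Then $U_0=0$, and $U_{n+1}-U_n=q_n$ by \eqref{flux} and \eqref{tau}. As $U$ has finite energy, $U_n=o(\sqrt n)$. So all series below converge absolutely.

\medskip
\textbf{Claim:} If $U_l\le1$, then $q_l\le C_0\lambda/(l+1)$.

\begin{proof}[Proof of the Claim]
Changing the order of summation twice, we find
\begin{equation}\label{poho}
\begin{split}
\sum_{n>l}w_n(U_n-U_l)=\sum_{j\ge l}q_j^2&\le\sum_{n>l}n(q_{n-1}^2-q_n^2)\\
&=\sum_{n>l}nw_n(2q_n+w_n).
\end{split}
\end{equation}
We have $q_ne^{U_n}\le e^{U_{n+1}}-e^{U_n}$ and
\[
\frac{\mu_{n-1}}{\mu_n}\le\frac{m(n-1)}{m(n)}\le1+\frac\alpha{2\sqrt n}+\frac Cn .
\]
Hence, shifting the index,
\[
2\sum_{n>l}nw_nq_n\le2\lambda\sum_{n>l}n\mu_n(e^{U_{n+1}}-e^{U_n})\le\sum_{n>l}(\alpha\sqrt n+C)w_n .
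\]
Next, let $\theta_n=m(n)/m([n,\infty))<1$. Since $m(k)\ge m(n)/C$ for $n\le k\le n+\sqrt n$, we have $\theta_n\le C/\sqrt n$, and thus $\sup_n\theta_n<1$. As $u$ increases and $q$ decreases, $nw_n\le\theta_nnq_{n-1}\le\theta_nU_n$. So \eqref{poho} and $U_l\le1$ yield
\[
\sum_{n>l}w_n\big((1-\theta_n)U_n-\alpha\sqrt n-C\big)\le0 .
\]
By the bounds on $\theta_n$ there is $C_1$ such that $y_n=U_n-\alpha\sqrt n-C_1$ satisfies $\sum_{n>l}(1-\theta_n)w_ny_n\le0$. Now $1\le y_n+e^{-y_n}$ and $w_ne^{-y_n}\le C\lambda(n+1)^{-2}$. Therefore,
\[
\sum_{n>l}(1-\theta_n)w_n\le C\lambda\sum_{n>l}(n+1)^{-2}\le\frac{C\lambda}{l+1}.\qedhere
\]
\end{proof}

By \eqref{mass}, $M\lambda=q_0+\eps m(X)$, and the claim with $l=0$ gives $q_0\le C_0\lambda$. For $M\ge2C_0$ we conclude
\[
\lambda_*\le\lambda\le2\lambda_*,\qquad\text{where }\lambda_*=\eps m(X)/M .
\]
For $\eps=0$ this is impossible.

Let $\eps>0$ be small. A solution exists by Theorem~\ref{t:neg}. For any solution, $U_l\le1$ and the claim imply
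\[
U_{l+1}=\sum_{n\le l}nw_n+(l+1)q_l\le C\lambda\le1 .
\]
By induction $U\le1$, so $u$ is bounded and $e^u\le C\lambda_*$. Let $d$ be the difference of two solutions $u$ and $\widetilde u$. Using $d(n)^2\le2d(0)^2+2nQ(d)$ we get
\[
Q(d)=\la h(e^u-e^{\widetilde u}),d\ra\le\lambda_*(C-M)d(0)^2+C\lambda_*Q(d).
\]
If $M>C$ and $C\lambda_*<1$, this forces $d=0$.
\end{proof}

Finally, for $p>1$ the solution at the critical constant in Theorem~\ref{t:neg}~(3) can be unbounded. For $p=2$ it then lies outside $D(L)$, so our notion of solution is needed there.

\begin{proposition}
For each $p>1$ there are a graph with $(G_p)$ and $h\in\ell^p$ with $\overline h<0<\sup h$ such that the solution for $c=c_-(h)$ is unbounded.
\end{proposition}

\begin{proof}
Let $X=\N_0$ and $b(n,n+1)=2^{-n}$. Write $\ph(n)-\ph(0)$ as a sum of increments. Young's convolution inequality then gives an absolute constant $C_0$ with
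\begin{equation}\label{hardy}
\sum_n2^{-n}\ph(n)^2\le C_0\|\ph\|_o^2,\qquad\ph\in\DD .
\end{equation}
Fix $a>0$ with $C_0a<1$ and $e^{4a}<2$, and let $m(n)=(2e^{a/2})^{-np'}$. As $R_n<2^n$, condition $(G_p)$ holds. The function $u(n)=an$ lies in $\DD$ and satisfies $Q(u,\ph)=\la f,\ph\ra$ on $\BB$, where $f(0)=-a$ and $f(n)m(n)=a2^{-n}$ for $n\ge1$. So $u$ is a solution for $c=-1$ and $h=(f-1)e^{-u}$. We have $h\in\ell^p$, since $|f(n)|e^{-u(n)}=ae^{-an/2}m(n)^{-1/p}$. By \eqref{hardy},
\begin{equation}\label{strict}
\la he^u,\ph^2\ra\le C_0a\|\ph\|_o^2-\ph(0)^2<Q(\ph),\qquad0\ne\ph\in\DD .
\end{equation}

Suppose that $\widetilde u$ is a bounded solution for $c=-1$, and let $d=u-\widetilde u$. The identity $Q(d,\ph)=\la he^u(1-e^{-d}),\ph\ra$ extends from $\BB$ to $\DD$ by \eqref{hardy}. Put $\zeta=e^d-1$. Both $\zeta$ and $e^d\zeta_+$ are $O(e^{2an})$, so they lie in $\DD$. Lemma~\ref{l:chain}~(a), and (b) applied to $-d$, give
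\[
Q(\zeta_+)\le Q(\zeta,\zeta_+)\le Q(d,e^d\zeta_+)=\la he^u,\zeta_+^2\ra .
\]
As $\zeta_+\ne0$, this contradicts \eqref{strict}. So for $c=-1$ there is a solution but no bounded one. By Theorem~\ref{t:neg}, this is only possible if $\overline h<0<\sup h$ and $c_-(h)=-1$.
\end{proof}

\end{document}
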